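\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\bb{{\boldsymbol b}}
\newcommand\bq{{\boldsymbol q}}
\newcommand\bQ{{\boldsymbol Q}}
\newcommand\bG{{\boldsymbol G}}
\newcommand\RR{\mathbb{R}}
\newcommand\TT{{\mathscr T}}
\newcommand\CC{{\mathcal C}}
\newcommand\eps{\varepsilon}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}

\title{On local discrete maximum principles and optimal error estimates\\
for convection--diffusion--reaction problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite element scheme for steady-state convection--diffusion--reaction
equations is constructed whose continuous piecewise linear solution is unique
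and satisfies local and global discrete maximum principles on arbitrary
simplicial meshes. On shape-regular meshes, its error in the energy norm is
proved to be of order $(\eps+h)^{1/2}h$, uniformly in the diffusion coefficient
$\eps$ if the reaction coefficient has a positive lower bound. The scheme
consists of one linear problem and an explicit algebraic cutoff. The analysis
also covers a standard linear stabilized method, for which the cutoff costs at
most a logarithmic factor on quasi-uniform meshes.
\end{abstract}

\section{Introduction}\label{s1}

A temperature or a concentration that is transported by a flow does not develop
new extrema in regions without sources. For the equations that model such
processes, this fact is expressed by maximum principles. A numerical
approximation should obey their discrete versions (DMPs), and it should not pay
for this property with a lower order of convergence. This paper shows that both
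requirements can be met on general meshes for the problem
\begin{equation}\label{pde}
  -\eps\,\Delta u+\bb\cdot\nabla u+c\,u=g\quad\text{in }\Omega\,,\qquad
  u=u_b\quad\text{on }\partial\Omega\,.
\end{equation}
Here $\Omega\subset\RR^d$, $d\in\{1,2,3\}$, is a bounded polyhedral Lipschitz
domain, $\eps>0$ is a constant, $\bb\in W^{1,\infty}(\Omega)^d$,
$c\in L^\infty(\Omega)$, $g\in L^2(\Omega)$,
$u_b\in H^{1/2}(\partial\Omega)\cap C(\partial\Omega)$, and
\[
  \nabla\cdot\bb=0\,,\qquad c\ge\sigma_0\ge0\qquad\text{in }\Omega
\]
with a constant $\sigma_0$. The natural norm for \eqref{pde} is
$\|v\|_a=(\eps\,|v|_1^2+\sigma_0\|v\|_0^2)^{1/2}$.

Linear stabilizations with piecewise linear elements, such as the
streamline-upwind Petrov--Galerkin (SUPG) method or the continuous interior
penalty (CIP) method, have an error of order $(\eps+h)^{1/2}h$, see
\cite{BH04,RST08}. They do not satisfy DMPs in general. The methods that do are
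surveyed in \cite{BJK24}, and the most successful ones are algebraically
stabilized schemes. John and Knobloch \cite{JK22} developed a general theory of
these schemes and proposed the MUAS method. They proved that it has a solution
and that every solution satisfies local and global DMPs on arbitrary simplicial
meshes. For $\sigma_0>0$, their error estimate yields
\begin{equation}\label{old}
  \|u-u_h\|_a\le C\,(\eps+h)^{1/2}\,\|u\|_2\,.
\end{equation}
This is order $1/2$ if convection dominates, and it gives no convergence for
fixed $\eps$. The bound is sharp for the class of schemes considered there
\cite{BJK16}, and the MUAS method is observed not to converge on some distorted
meshes \cite[Table~4]{JK22}. Uniqueness of the discrete solution is left open.

First-order estimates were derived for linearity preserving schemes in
\cite{BBK17,BJKR18}. They need additional assumptions and are not uniform in
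$\eps$. The SMUAS method of \cite{Kno23} satisfies the DMPs on arbitrary meshes
and shows optimal rates in experiments, but the estimate available for it is
again \eqref{old}. More is known if only global bounds are required. The nodally
bound-preserving method \cite{BGPV24} was analyzed for \eqref{pde} in
\cite{ABP24}, where order one is obtained for linear elements. For symmetric
problems, Kreuzer \cite{Kre14} showed that a cutoff at the global bound does not
increase the energy error. Other a posteriori corrections are the repair
technique of \cite{LS08} and the monotonic regression of \cite{BKV12}. We know
of no method for which local DMPs on arbitrary meshes have been proved together
with the error estimate of the linear stabilizations.

The main goal of this paper is to construct such a method. Its solution is
unique, satisfies the DMPs of \cite[Theorem~4]{JK22}, and obeys
\begin{equation}\label{new}
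  \|u-u_h\|_a\le C\,(\eps+h)^{1/2}\,h\,|u|_2\,,
\end{equation}
which gains a full power of $h$ over \eqref{old}. Only shape regularity of the
mesh is needed. First a linear problem is solved, and then each spurious peak or
pit of its solution is cut off at its own level. As an algorithm, the second
step is the grayscale reconstruction known from mathematical morphology
\cite{Vin93}. The difficulty is its error analysis. In contrast to global
bounds, local DMPs define a nonconvex set, and a narrow dip in the approximate
solution can force the cutoff to lower a large region behind it. We show that
the removed part is a subsolution of \eqref{pde} up to the residual of the
linear method, and we estimate it by splitting the error of that method into
dyadic scales.

The new scheme is not of the artificial diffusion type studied in \cite{JK22},
and it is not conservative by construction. A variant that restores a flux form,
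except at vertices where the solution vanishes, is given in
Corollary~\ref{cor:flux}. Whether the MUAS or SMUAS method, or another scheme of
their type, satisfies \eqref{new} under suitable assumptions is not decided
here. The paper is purely theoretical.

Sect.~\ref{s2} fixes the notation. The cutoff is defined in Sect.~\ref{s3},
where also the DMPs are proved. Sect.~\ref{s4} studies the part removed by the
cutoff, and Sect.~\ref{s5} derives an error estimate under abstract assumptions
on the linear method. In Sect.~\ref{s6}, these assumptions are verified for the
SUPG method with CIP stabilization, which gives \eqref{new} up to a logarithm.
The scheme that satisfies \eqref{new} itself is presented in Sect.~\ref{s7}.

\section{The convection--diffusion--reaction problem and finite element spaces}
\label{s2}

We write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$ and
$\|\cdot\|_k$, $|\cdot|_k$ for the norm and seminorm of $H^k(\Omega)$. A second
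subscript indicates a subset of $\overline\Omega$. The weak solution
$u\in H^1(\Omega)$ of \eqref{pde} has the trace $u_b$ and satisfies
\[
  a(u,v):=\eps\,(\nabla u,\nabla v)+(\bb\cdot\nabla u,v)+(c\,u,v)=(g,v)
  \qquad\forall\,v\in H^1_0(\Omega)\,.
\]

Let $\TT_h$ be a conforming simplicial triangulation of $\overline\Omega$, with
cell diameters $h_T$ and $h=\max h_T$. Its interior vertices are
$x_1,\dots,x_M$ and its boundary vertices are $x_{M+1},\dots,x_N$. The union of
the cells containing $x_i$ is denoted by $\Delta_i$, and $S_i$ is the set of all
$j$ such that $x_i$ and $x_j$ are joined by an edge. Let $W_h$ be the space of
continuous piecewise linear functions, with nodal basis
$\varphi_1,\dots,\varphi_N$, and let $V_h=W_h\cap H^1_0(\Omega)$. For
$v\in W_h$ we put $v_i=v(x_i)$. The nodal values of $u_h\in W_h$ are denoted by
$u_i$, and $t^+=\max\{t,0\}$, $t^-=\min\{t,0\}$.

We say that $u_h\in W_h$ \emph{satisfies the DMPs} if, for every nonempty union
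$G_h$ of cells,
\begin{equation}\label{dmp}
  g\le0\ \text{in }G_h\ \Rightarrow\
  \max_{G_h}u_h\le\max_{\partial G_h}u_h^+\,,\qquad
  g\ge0\ \text{in }G_h\ \Rightarrow\
  \min_{G_h}u_h\ge\min_{\partial G_h}u_h^-\,,
\end{equation}
and if $u_h^\pm$ can be replaced by $u_h$ whenever $c=0$ in $G_h$. This is the
conclusion of \cite[Theorem~4]{JK22}. It contains the local DMP
($G_h=\Delta_i$) and the global DMP ($G_h=\overline\Omega$). The hypotheses
concern the sign of $g$, as in the continuous maximum principle. The algebraic
versions in \cite{JK22}, which use only the signs of the numbers
$(g,\varphi_i)$, are not considered here.

For the error estimates, the mesh is assumed to be shape-regular, and the
problem is scaled so that $\eps\le1$ and $h\le1$. The letter $C$ denotes
constants that depend only on $\Omega$, the shape regularity, and upper bounds
for $\|\bb\|_{W^{1,\infty}}$, $\|c\|_{L^\infty}$, and $(\eps+\sigma_0)^{-1}$. In
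particular, they are independent of $\eps$ if $\sigma_0>0$. We set
\[
  \tn{v}=(\eps\,|v|_1^2+\|v\|_0^2)^{1/2}\,,\qquad \delta=(\eps+h)^{1/2}\,h\,.
\]
Then $\|v\|_a\le C\,\tn v$ on $H^1(\Omega)$, and the Poincar\'e inequality gives
\begin{equation}\label{coer}
  \tn v^2\le C\,\|v\|_a^2\le C\,a(v,v)\qquad\forall\,v\in H^1_0(\Omega)\,.
\end{equation}
The inequalities $h^2\le h^{3/2}\le\delta\le\eps+h$ and $\eps^{1/2}h\le\delta$
will be used without comment. The Lagrange interpolation operator $i_h$ onto
$W_h$ satisfies
$\|v-i_hv\|_{0,T}+h_T|v-i_hv|_{1,T}\le C\,h_T^2\,|v|_{2,T}$, and for quadratic
interpolation the right-hand side is $C\,h_T^3\,|v|_{3,T}$, see \cite{Cia78}.
The Scott--Zhang operator $\pi_h:H^1(\Omega)\to W_h$ maps $H^1_0(\Omega)$ into
$V_h$ and satisfies $\|v-\pi_hv\|_0+h\,|\pi_hv|_1\le C\,h\,|v|_1$, see
\cite{SZ90}.

\section{An algebraic cutoff}\label{s3}

To each vertex we assign the largest value that a local maximum may have there,
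\[
  \mu_i=\begin{cases}
   -\infty&\text{if $i\le M$, $g\le0$ in $\Delta_i$, and $c=0$ in $\Delta_i$}\,,\\
   0&\text{if $i\le M$, $g\le0$ in $\Delta_i$, and $c\not\equiv0$ in $\Delta_i$}\,,\\
   +\infty&\text{otherwise}\,.
  \end{cases}
\]
A \emph{path from $i$} is a sequence $i=i_0,i_1,\dots,i_k$ with $k\ge0$ and
$i_{l+1}\in S_{i_l}$. For $v\in W_h$, define $\CC^+v\in W_h$ by
\begin{equation}\label{cut}
  (\CC^+v)_i=\max_{\text{paths from }i}\ \min\{v_{i_0},\dots,v_{i_k},\mu_{i_k}\}\,.
\end{equation}
This is a real number since some path leads to the boundary. Let
$\widetilde\CC^+$ be the same operator for the right-hand side $-g$, and put
\[
  \CC^-v=-\widetilde\CC^+(-v)\,,\qquad \CC=\CC^-\CC^+\,.
\]
Thus $\CC^+$ lowers peaks and $\CC^-$ fills pits. Formula \eqref{cut} is a
widest path problem on the graph of the mesh. On shape-regular meshes,
Dijkstra's algorithm solves it in $O(N\log N)$ operations.

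\begin{lemma}\label{lem:basic}
Let $v\in W_h$ and $v^*=\CC^+v$.
\begin{itemize}
\item[(i)] One has $v^*\le v$, with equality on $\partial\Omega$, and $\CC^+$
preserves the pointwise order.
\item[(ii)] If $v_i^*<v_i$, then $\mu_i\le v^*_i$ and $v_j^*\le v_i^*$ for all
$j\in S_i$.
\item[(iii)] For every $i$, there is a path from $i$ with $v^*_{i_l}\ge v_i^*$
for all $l$ and $\mu_{i_k}\ge v^*_i$.
\item[(iv)] If $j\in S_i$, then $|v^*_i-v^*_j|\le|v_i-v_j|$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (i) is clear from \eqref{cut}. Splitting off the first step of a path
gives
\[
  v_i^*=\min\bigl\{v_i,\max\{\mu_i,\max_{j\in S_i}v_j^*\}\bigr\}\,,
\]
which implies (ii). A maximizing path in \eqref{cut} has property (iii), because
its tail starting at $i_l$ competes in the definition of $v^*_{i_l}$. Finally,
if $v_i^*<v_j^*$ and $j\in S_i$, then $v_i^*=v_i$ by (ii), and so
$0<v_j^*-v_i^*\le v_j-v_i$.
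\end{proof}

\begin{theorem}\label{thm:dmp}
For any simplicial mesh and any $z\in W_h$, the function $u_h=\CC z$ coincides
with $z$ on $\partial\Omega$ and satisfies the DMPs.
\end{theorem}

\begin{proof}
The first statement follows from Lemma~\ref{lem:basic}(i). Next we show that
\begin{equation}\label{path}
  \text{for every $i$, there is a path from $i$ with $u_{i_l}\ge u_i$ for all
  $l$ and $\mu_{i_k}\ge u_i$.}
\end{equation}
Let $z^*=\CC^+z$, so that $u_h=\CC^-z^*\ge z^*$. Follow any path from $i$ to the
boundary up to the first index $j$ with $u_j=z_j^*$. By
Lemma~\ref{lem:basic}(ii) for $\widetilde\CC^+$, the function $u_h$ does not
decrease along this part, and hence $z_j^*\ge u_i$. Continuing with the path
from $j$ that Lemma~\ref{lem:basic}(iii) provides for $z^*$, one obtains
\eqref{path}.

Now let $g\le0$ in $G_h$, and let the maximum of $u_h$ over $G_h$ be attained at
the vertex $x_i$. It suffices to consider the cases $u_i>0$ and $c=0$ in $G_h$.
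In both cases, $\mu_j<u_i$ for all $x_j$ in the interior of $G_h$. Hence the
path from \eqref{path} contains a vertex that is not in the interior of $G_h$.
The first such vertex lies on $\partial G_h$, and the value of $u_h$ there is at
least $u_i$. This proves the statements on maxima. By
Lemma~\ref{lem:basic}(iii) for $\widetilde\CC^+$, property \eqref{path} holds
also for $-u_h$ and $-g$, which gives the statements on minima.
\end{proof}

\section{Analysis of the removed part}\label{s4}

Fix $z\in W_h$ and put $z^*=\CC^+z$ and $I=\{i\,;\ z_i^*<z_i\}$. By
Lemma~\ref{lem:basic}(ii), each $i\in I$ satisfies
\begin{equation}\label{Iprop}
  i\le M\,,\qquad g\le0\ \text{ and }\ c\,z_i^*\ge0\ \text{ in }\Delta_i\,,\qquad
  z_j^*\le z_i^*\quad\forall\,j\in S_i\,.
\end{equation}
Instead of $z-z^*$, we shall work with a function whose kinks follow the level
sets of $z$. On a cell with a vertex $x_i$, $i\in I$, we define
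\[
  p=(z-z_i^*)^+\,,
\]
and on all other cells we set $p=0$. The function constructed in the same way
from $-z$ and $-g$ is denoted by $\widetilde p$, and the corresponding index set
by $\widetilde I$.

\begin{lemma}\label{lem:sub}
The function $p$ is well defined and belongs to
$H^1_0(\Omega)\cap C(\overline\Omega)$. It satisfies $p(x_i)=z_i-z_i^*$ for all
$i$, and $\nabla p=\nabla z$ a.e.\ in $\{p>0\}$. If $\psi\in H^1(\Omega)$ and
$0\le\psi\le2p$, then $\psi\in H^1_0(\Omega)$ and
\begin{equation}\label{sub}
  a(p,\psi)\le a(z-u,\psi)\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Iprop}, neighboring indices from $I$ have the same value of $z^*$.
Hence $p$ is well defined on each cell, and the definitions agree on every
common subsimplex that has a vertex with index in $I$. On a subsimplex without
such a vertex, one has $z=z^*$, and \eqref{Iprop} shows that $p=0$ there from
all sides. This applies in particular to the boundary facets and proves the
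statements on $p$.

The function $\psi$ has zero trace, and both $\psi$ and $\nabla\psi$ vanish
a.e.\ in $\{p=0\}$. In $\{p>0\}$ one has $\nabla p=\nabla z$, $c\,p\le c\,z$,
and $g\le0$. Therefore
$a(p,\psi)\le a(z,\psi)\le a(z,\psi)-(g,\psi)=a(z-u,\psi)$.
\end{proof}

\begin{remark}
The cutoff preserves pointwise accuracy. Let $u\in C(\overline\Omega)$ and
$\kappa=\|u-z\|_{L^\infty}$. The function $\psi=(p-z+u-\kappa)^+$ satisfies
$\psi\le p$, and \eqref{sub} gives $a(\psi,\psi)+\kappa\,(c,\psi)\le0$. Thus
$\psi=0$, so that $(\CC^+z)_i\ge u(x_i)-\kappa$. In the same way,
$(\CC^-z)_i\le u(x_i)+\kappa$. Since $\CC^+z\le\CC z\le\CC^-z$, the nodal errors
of $\CC z$ do not exceed $\kappa$.
\end{remark}

In the remainder of this section, we assume that $z$ has a bounded discrete
Hessian, in the sense that there are $\bq\in W_h^d$ and $K\ge0$ with
\begin{equation}\label{hess}
  \|\nabla z-\bq\|_0+h\,|\bq|_1\le h\,K\,.
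\end{equation}

\begin{lemma}\label{lem:nodal}
If \eqref{hess} holds, then
$\tn{z-\CC z}\le C\,(\tn p+\tn{\widetilde p}+\delta K)$.
\end{lemma}

\begin{proof}
Let $i\in I$. Put $h_i=\operatorname{diam}\Delta_i$, $\bG=\bq(x_i)$, and
\[
  D_i=\|\nabla z-\bG\|_{L^\infty(\Delta_i)}\,,\qquad
  R_i^2=\|\nabla z-\bq\|_{0,\Delta_i}^2+h^2|\bq|_{1,\Delta_i}^2\,.
\]
An inverse inequality gives $h_i^dD_i^2\le C\,R_i^2$. The patch $\Delta_i$
contains a ball with center $x_i$ and radius $h_i/C$. Let $\Gamma_i$ be the part
of this ball where $\bG\cdot(x-x_i)\ge\frac12|\bG|\,|x-x_i|$. Its measure is at
least $h_i^d/C$, and integration along segments yields
\[
  z(x)-z_i\ge\bigl(\tfrac12|\bG|-D_i\bigr)\,|x-x_i|\qquad\forall\,x\in\Gamma_i\,.
\]
If $2D_i\le|\bG|$, then $p\ge z_i-z_i^*>0$ and $|\nabla p|\ge\frac12|\bG|$ in
$\Gamma_i$, whereas $|\nabla z|\le\frac32|\bG|$ in $\Delta_i$. Otherwise,
$z_i-z_i^*\le p+h_iD_i$ in $\Gamma_i$ and $|\nabla z|\le3D_i$ in $\Delta_i$. In
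both cases,
\begin{equation}\label{loc}
  h_i^d\,(z_i-z_i^*)^2\le C\,(\|p\|_{0,\Delta_i}^2+h^2R_i^2)\,,\qquad
  |z|_{1,\Delta_i}^2\le C\,(|p|_{1,\Delta_i}^2+R_i^2)\,.
\end{equation}
The same estimates hold for $i\in\widetilde I$, with $\CC^-z$ and $\widetilde p$
in place of $z^*$ and $p$.

Lemma~\ref{lem:basic}(i) gives $\CC^+z\le\CC z\le\CC^-z$. In particular,
$\CC z=z$ outside the patches $\Delta_i$ with $i\in I\cup\widetilde I$. By
Lemma~\ref{lem:basic}(iv) and shape regularity, $|\nabla\CC z|\le C\,|\nabla z|$
on each cell. Since $\sum_iR_i^2\le C\,h^2K^2$, summation of \eqref{loc} yields
\[
  \|z-\CC z\|_0\le C\,(\|p\|_0+\|\widetilde p\|_0+h^2K)\,,\qquad
  |z-\CC z|_1\le C\,(|p|_1+|\widetilde p|_1+hK)\,.\qedhere
\]
\end{proof}

The next lemma is the central step. It allows us to split the error of $z$ into
a part $\chi$ with a small residual and a part $\zeta$ with a small amplitude.
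No boundary conditions are imposed on these parts.

\begin{lemma}\label{lem:peak}
Let \eqref{hess} hold and let $z-u=\chi+\zeta$ with $\chi,\zeta\in H^1(\Omega)$.
Assume that $|a(\chi,\psi)|\le\Lambda\,\tn\psi$ for all $\psi\in H^1_0(\Omega)$,
and let $w\in H^1(\Omega)$ satisfy $w\ge|\zeta|$. Then $\tn p\le C\,R$, where
\[
  R^2=\Lambda^2+\tn w^2+(w,|\bb\cdot\nabla w|)+\eps\,|\zeta|_1^2
      +\eps\,K\,\|w\|_0+\eps\,h^2K^2\,.
\]
\end{lemma}

\begin{proof}
Put
\[
  \theta=p-\zeta\,,\qquad\psi_1=(\theta-w)^+\,,\qquad\psi_2=(\theta-2w)^+\,,
  \qquad\psi=2\psi_1-\psi_2\,.
\]
Since $w\ge|\zeta|$, one has $0\le\psi_2\le\psi_1\le p$. Hence all three
functions belong to $H^1_0(\Omega)$, and \eqref{sub} gives
\begin{equation}\label{test}
  a(\theta,\psi)\le a(\chi,\psi)\le\Lambda\,\tn\psi\,.
\end{equation}
Let $D=\{\theta>w\}$. The function $\psi$ vanishes outside $D$. It equals
$2(\theta-w)$ where $w<\theta\le2w$, and it equals $\theta$ where $\theta>2w$.
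Consequently,
\[
  \nabla\theta\cdot\nabla\psi\ge|\nabla\theta|^2-|\nabla w|^2\,,\qquad
  |\nabla\psi|\le2\,(|\nabla\theta|+|\nabla w|)\,,\qquad
  \theta\,\psi\ge\psi^2\qquad\text{a.e.\ in }D\,.
\]
For the convective term, the identities $(\bb\cdot\nabla\psi_k,\psi_k)=0$ imply
$(\bb\cdot\nabla\theta,\psi_k)=k\,(\bb\cdot\nabla w,\psi_k)$ for $k=1,2$. As
$0\le\psi_1-\psi_2\le w$, it follows that
\[
  |(\bb\cdot\nabla\theta,\psi)|=2\,|(\bb\cdot\nabla w,\psi_1-\psi_2)|
  \le2\,(w,|\bb\cdot\nabla w|)\,.
\]
Let $Z^2=\eps\,\|\nabla\theta\|_{0,D}^2+\sigma_0\|\psi\|_0^2$. Then \eqref{test}
and \eqref{coer} yield
\[
  Z^2\le\Lambda\,\tn\psi+\eps\,|w|_1^2+2\,(w,|\bb\cdot\nabla w|)\,,\qquad
  \tn\psi\le C\,(Z+\eps^{1/2}|w|_1)\,,
\]
and therefore $Z+\tn\psi\le C\,R$. Since $0\le p\le\theta+w\le\psi+3w$, one
obtains $\|p\|_0\le C\,R$.

It remains to estimate the gradient. Let $D'=\{p>2w\}$,
$Y=\|\nabla p\|_{0,D'}$, and $X=\|\nabla p\|_{0,\Omega\setminus D'}$. Because
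$D'\subset D$, one has $\eps^{1/2}Y\le Z+\eps^{1/2}|\zeta|_1\le C\,R$. The
function $\phi=\min\{p,2w\}$ belongs to $H^1_0(\Omega)$, and its gradient
vanishes a.e.\ in $\{p=0\}$. Thus, by \eqref{hess},
\begin{align*}
  X^2&\le(\nabla p,\nabla\phi)+2\,Y|w|_1
   =(\nabla z-\bq,\nabla\phi)-(\nabla\cdot\bq,\phi)+2\,Y|w|_1\\
  &\le hK\,(X+2|w|_1)+C\,K\,\|w\|_0+2\,Y|w|_1\,.
\end{align*}
Multiplying by $\eps$ and applying Young's inequality gives
$\eps X^2\le C\,R^2$.
\end{proof}

\section{An error estimate}\label{s5}

From now on, let $u\in H^2(\Omega)$. The function $z\in W_h$ will be the result
of a linear method. We describe the accuracy of this method by the following
assumption, in which $m\in\{2,3\}$.

\medskip\noindent{\bf Assumption (P$_m$): } There are $K\ge|u|_2$,
$\bq\in W_h^d$, and $y\in H^1(\Omega)$ such that \eqref{hess} holds and the
error $\xi=y-u$ satisfies
\begin{align}
  &\tn\xi\le\delta K\,,\qquad\|y-z\|_0+h\,|y-z|_1\le h^2K\,,\label{P1}\\
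  &|(\bb\cdot\nabla\xi,\psi)|\le
   K\,\bigl(\delta\,\tn\psi+\delta^2h^{m-2}\|\psi\|_m\bigr)
   \qquad\forall\,\psi\in C_0^\infty(\Omega)\,.\label{P2}
\end{align}

To decompose $\xi$, we use mollifiers that sample only values inside $\Omega$.
Since $\Omega$ is a Lipschitz domain, there are finitely many open sets $O_\nu$
covering $\overline\Omega$ and open balls $B_\nu\subset\RR^d$ such that
\[
  x+t\,\omega\in\Omega\qquad
  \forall\,x\in O_\nu\cap\overline\Omega\,,\ \omega\in B_\nu\,,\ t\in(0,1]\,.
\]
Choose $\lambda_\nu\in C_0^\infty(O_\nu)$ with $\sum_\nu\lambda_\nu=1$ on
$\overline\Omega$. Choose also $\rho_\nu\in C_0^\infty(B_\nu)$, not necessarily
nonnegative, with $\int\rho_\nu\,d\omega=1$ and
$\int\omega\,\rho_\nu\,d\omega=0$. For $\ell\in(0,1]$, define
\[
  (J_\ell v)(x)=\sum_\nu\lambda_\nu(x)\int\rho_\nu(\omega)\,v(x+\ell\omega)\,d\omega\,,
\]
and let $J_\ell^*$ be the adjoint operator in $L^2(\Omega)$. The properties we
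need are classical; estimate \eqref{m2} is the lemma of Friedrichs \cite{Fri44}.

\begin{lemma}\label{lem:moll}
Let $v\in H^1(\Omega)$, $\bQ\in H^1(\Omega)^d$, and $\psi\in H^1_0(\Omega)$.
Then $J_\ell^*\psi\in C_0^\infty(\Omega)$ and
\begin{align}
  &\|J_\ell v\|_i\le C\,\|v\|_i\,,\qquad
   \|J_\ell^*\psi\|_k\le C\,\ell^{\,i-k}\,\|\psi\|_i\,,\qquad
   i\in\{0,1\}\,,\ i\le k\le3\,,\label{m1}\\
  &\|\bb\cdot\nabla J_\ell v-J_\ell(\bb\cdot\nabla v)\|_0\le C\,\|v\|_0\,,
   \label{m2}\\
  &\|v-J_\ell v\|_0+\ell\,|v-J_\ell v|_1
   \le C\,\bigl(\ell\,\|\nabla v-\bQ\|_0+\ell^2\,|\bQ|_1\bigr)\,.\label{m3}
\end{align}
\end{lemma}

\begin{proof}
Extending $\psi$ by zero, one has
$J_\ell^*\psi=\sum_\nu\int\rho_\nu(\omega)\,(\lambda_\nu\psi)(\cdot-\ell\omega)\,d\omega$.
This function is smooth and has compact support in $\Omega$. Minkowski's
inequality gives \eqref{m1}, where $k-i$ derivatives are put on the kernel.

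An integration by parts in $\omega$, using $\nabla\cdot\bb=0$, shows that the
function in \eqref{m2} equals
\[
  \sum_\nu\int\Bigl[(\bb\cdot\nabla\lambda_\nu)(x)\,\rho_\nu(\omega)
  +\lambda_\nu(x)\,\nabla\rho_\nu(\omega)\cdot
  \frac{\bb(x+\ell\omega)-\bb(x)}{\ell}\Bigr]\,v(x+\ell\omega)\,d\omega\,.
\]
The bracket is bounded, which proves \eqref{m2}.

Finally, $J_\ell v-v=\sum_\nu\lambda_\nu r_\nu$. Since the first moments of
$\rho_\nu$ vanish, one can write
\begin{align*}
  r_\nu(x)&=\int\rho_\nu(\omega)\int_0^\ell
   \omega\cdot\bigl(\nabla v(x+t\omega)-\bQ(x)\bigr)\,dt\,d\omega\,,\\
  \nabla r_\nu(x)&=\int\rho_\nu(\omega)\,
   \bigl(\nabla v(x+\ell\omega)-\nabla v(x)\bigr)\,d\omega\,.
\end{align*}
For $\omega\in B_\nu$ and $t\in[0,\ell]$, one has
$\|\nabla v(\cdot+t\omega)-\bQ\|_{0,O_\nu\cap\Omega}
\le\|\nabla v-\bQ\|_0+C\,\ell\,|\bQ|_1$. This implies \eqref{m3}.
\end{proof}

\begin{theorem}\label{thm:err}
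Let $z\in W_h$ satisfy Assumption (P$_m$). Then
\[
  \tn{u-\CC z}\le C\,L_m\,\delta\,K\,,
\]
where $L_3=1$ and $L_2=1+\min\{|\ln h|,\ln(1+h/\eps)\}$.
\end{theorem}

\begin{proof}
The assumption is invariant under a change of sign of $u$, $g$, $z$, $y$, and
$\bq$. In view of \eqref{P1} and Lemma~\ref{lem:nodal}, it therefore suffices to
show that $\tn p\le C\,L_m\delta K$. We construct the functions required in
Lemma~\ref{lem:peak}.

\emph{Step 1: the scales.} Let $\ell_j=2^jh$, and let $n\ge0$ be the largest
integer with $\ell_n^4+\eps\,\ell_n^2\le\delta^2=h^3+\eps h^2$. Then
\begin{equation}\label{scale}
  \delta/4\le\ell_n^2+\eps^{1/2}\ell_n\le2\,\delta\,,\qquad
  \ell_n\le h^{3/4}\,,\qquad 4^n\le1+h/\eps\,.
\end{equation}
In particular, $n+1\le C\,L_2$. Put
\[
  \alpha_j=\bigl(2^{j-n}+2^{-j(m-2)}\bigr)^{1/2}\,,\qquad A=\sum_{j=0}^n\alpha_j\,,
\]
so that $1\le A\le C\,L_m$. We write $z-u=\chi+\zeta$, where
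\[
  \chi=J_{\ell_n}\xi\,,\qquad\zeta=\sum_{j=0}^n\zeta_j\,,\qquad
  \zeta_0=z-y+\xi-J_{\ell_0}\xi\,,\qquad
  \zeta_j=J_{\ell_{j-1}}\xi-J_{\ell_j}\xi\quad(j\ge1)\,.
\]
The field $\bQ=\bq-\nabla u$ satisfies $\|\nabla\xi-\bQ\|_0\le2hK$ and
$|\bQ|_1\le C\,K$. Hence \eqref{m3} and \eqref{P1} give
\begin{equation}\label{amp}
  \|\zeta_j\|_0+\ell_j\,|\zeta_j|_1\le C\,\ell_j^2\,K\,,\qquad j=0,\dots,n\,.
\end{equation}

\emph{Step 2: the convective derivatives.} For $\psi\in H^1_0(\Omega)$, it
follows from \eqref{m2}, \eqref{P1}, and \eqref{P2} that
\begin{equation}\label{conv}
  |(\bb\cdot\nabla J_\ell\xi,\psi)|\le C\,K\,\bigl(\delta\,\|\psi\|_0
  +\delta\,\tn{J_\ell^*\psi}+\delta^2h^{m-2}\|J_\ell^*\psi\|_m\bigr)\,.
\end{equation}
Using \eqref{m1} with $i=0$, the density of $H^1_0(\Omega)$ in $L^2(\Omega)$,
and \eqref{scale}, one obtains
\[
  \ell_j^2\,\|\bb\cdot\nabla J_{\ell_j}\xi\|_0
  \le C\,K\,\bigl(\delta\,(\ell_j^2+\eps^{1/2}\ell_j)+\delta^2(h/\ell_j)^{m-2}\bigr)
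  \le C\,K\,\delta^2\alpha_j^2\,.
\]
Note that $\alpha_{j-1}^2\le2\alpha_j^2$. Moreover, $\alpha_0\ge1$, and
$h^2\|\bb\cdot\nabla\zeta_0\|_0\le C\,h^3K\le C\,\delta^2K$ by \eqref{amp}.
Altogether,
\begin{equation}\label{prod}
  \|\zeta_j\|_0\,\|\bb\cdot\nabla\zeta_j\|_0\le C\,\alpha_j^2\,\delta^2K^2\,,
  \qquad j=0,\dots,n\,.
\end{equation}

\emph{Step 3: the coarse part.} Let $\ell=\ell_n$. By \eqref{m1} with $i=0$ and
$i=1$,
\[
  \tn\chi\le C\,\tn\xi\,,\qquad\tn{J_\ell^*\psi}\le C\,\tn\psi\,,\qquad
  (\ell^2+\eps^{1/2}\ell)\,\ell^{m-2}\,\|J_\ell^*\psi\|_m\le C\,\tn\psi\,.
\]
The last inequality and \eqref{scale} give
$\delta\,h^{m-2}\|J_\ell^*\psi\|_m\le C\,\tn\psi$. Thus \eqref{conv} shows that
$|a(\chi,\psi)|\le\Lambda\,\tn\psi$ with $\Lambda=C\,\delta K$.

\emph{Step 4: the majorant of the fine part.} Define
\[
  w=\Bigl(A\sum_{j=0}^n\alpha_j^{-1}\zeta_j^2\Bigr)^{1/2}.
\]
The Cauchy--Schwarz inequality gives $w\ge|\zeta|$. As $w$ is the Euclidean norm
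of a vector field with components in $H^1(\Omega)$, it belongs to $H^1(\Omega)$,
and
\[
  |\nabla w|^2\le A\sum_j\alpha_j^{-1}|\nabla\zeta_j|^2\,,\qquad
  w\,\nabla w=A\sum_j\alpha_j^{-1}\zeta_j\nabla\zeta_j\,.
\]
From \eqref{prod}, \eqref{amp}, and $\alpha_j^{-1}\le2^{(n-j)/2}$, one infers
\[
  (w,|\bb\cdot\nabla w|)\le C\,A^2\delta^2K^2\,,\qquad
  \|w\|_0+\ell_n|w|_1\le C\,A^{1/2}\ell_n^2\,K\,,\qquad
  |\zeta|_1\le C\,\ell_nK\,.
\]
Since $\ell_n^4+\eps\,\ell_n^2\le\delta^2$, each term of $R^2$ in
Lemma~\ref{lem:peak} is bounded by $C\,A^2\delta^2K^2$. Hence
$\tn p\le C\,A\,\delta K\le C\,L_m\delta K$.
\end{proof}

\section{A standard linear stabilization}\label{s6}

As a first example, we consider the SUPG method with an additional CIP term,
cf.~\cite{BH04,RST08}. Put
\[
  \tau=\frac{h^2}{(1+\|c\|_{L^\infty})(\eps+h)}\,,\qquad
  s_h(z,v)=\delta^2\sum_Fh_F^{-1}\int_F[\nabla z]\cdot[\nabla v]\,.
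\]
The sum runs over the interior facets, $[\cdot]$ is the jump, and $h_F$ is the
larger diameter of the two cells adjacent to $F$. The method seeks $z\in W_h$
with $z_i=u_b(x_i)$ for $i>M$ such that
\begin{equation}\label{supg}
  a(z,v)+\tau\,(\bb\cdot\nabla z+c\,z-g,\bb\cdot\nabla v)+s_h(z,v)=(g,v)
  \qquad\forall\,v\in V_h\,.
\end{equation}

\begin{theorem}\label{thm:supg}
Problem \eqref{supg} has a unique solution $z$, and
$\tn{u-z}\le C\,\delta\,|u|_2$. The function $\CC z$ satisfies the DMPs. If the
mesh is quasi-uniform, then
\[
  \tn{u-\CC z}\le C\,L_2\,(\eps+h)^{1/2}\,h\,|u|_2\,,
\]
where $C$ depends also on the quasi-uniformity.
\end{theorem}

\begin{proof}
The first part is the usual argument. Since $\tau\,\|c\|_{L^\infty}\le1$, the
bilinear form of \eqref{supg} is coercive on $V_h$ with respect to
$\|v\|_*^2=\tn v^2+\tau\,\|\bb\cdot\nabla v\|_0^2+s_h(v,v)$. With $\xi=z-u$ and
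$r=\bb\cdot\nabla\xi+c\,\xi+\eps\Delta u$, equation \eqref{supg} reads
\begin{equation}\label{erreq}
  a(\xi,v)+\tau\,(r,\bb\cdot\nabla v)+s_h(z,v)=0\qquad\forall\,v\in V_h\,.
\end{equation}
Take $v=e:=z-i_hu$ and put $\eta=i_hu-u$. Then
\[
  \|e\|_*^2\le C\,\bigl|a(\eta,e)
  +\tau\,(\bb\cdot\nabla\eta+c\,\eta+\eps\Delta u,\bb\cdot\nabla e)
  +s_h(i_hu,e)\bigr|\le C\,\delta\,|u|_2\,\|e\|_*\,.
\]
Here we used $(\bb\cdot\nabla\eta,e)=-(\eta,\bb\cdot\nabla e)$, the bounds
$\tau^{-1/2}h^2\le C\delta$ and $\tau^{1/2}(\eps+h)\le\delta$, and the estimate
$s_h(i_hv,i_hv)\le C\,\delta^2|v|_2^2$ for $v\in H^2(\Omega)$, which follows
from a trace inequality. Consequently,
\begin{equation}\label{supgest}
  \tn\xi+s_h(z,z)^{1/2}\le C\,\delta\,|u|_2\,,\qquad
  \|\bb\cdot\nabla\xi\|_0+\|r\|_0\le C\,(\eps+h)\,|u|_2\,.
\end{equation}

By Theorems~\ref{thm:dmp} and \ref{thm:err}, it remains to verify (P$_2$) with
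$y=z$ and $K=C\,|u|_2$. Let $\bq(x_i)$ be the value of $\nabla z$ on one of the
cells containing $x_i$. Any two of these cells are connected through facets
containing $x_i$. Hence a scaling argument gives
$h^{-2}\|\nabla z-\bq\|_0^2+|\bq|_1^2\le C\,\delta^{-2}s_h(z,z)$. This proves
\eqref{hess}, and \eqref{P1} is contained in \eqref{supgest}.

For $\phi\in H^1_0(\Omega)$ and $\phi_h\in V_h$, equation \eqref{erreq} yields
\begin{equation}\label{split}
  (\bb\cdot\nabla\xi,\phi)=(\bb\cdot\nabla\xi,\phi-\phi_h)
  -\eps\,(\nabla\xi,\nabla\phi_h)-(c\,\xi,\phi_h)
  -\tau\,(r,\bb\cdot\nabla\phi_h)-s_h(z,\phi_h)\,.
\end{equation}
On a quasi-uniform mesh, $s_h(\phi_h,\phi_h)\le C\,(\eps+h)\,|\phi_h|_1^2$. Thus
the choice $\phi_h=\pi_h\phi$ and \eqref{supgest} give
\begin{equation}\label{first}
  |(\bb\cdot\nabla\xi,\phi)|\le
  C\,|u|_2\,\bigl(\delta\,\|\phi\|_0+(\eps+h)\,h\,|\phi|_1\bigr)\,.
\end{equation}
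Now let $\psi\in C_0^\infty(\Omega)$. Using \eqref{split} with $\phi=\psi$ and
$\phi_h=i_h\psi$, one obtains
\[
  |(\bb\cdot\nabla\xi,\psi)|\le C\,|u|_2\,(\delta\,\tn\psi+\delta^2|\psi|_2)
  +\tau\,|(r,\bb\cdot\nabla\psi)|\,.
\]
In the last term, we insert the definition of $r$ and apply \eqref{first} with
$\phi=\bb\cdot\nabla\psi$. Since $\tau\le h$ and $\tau\eps^{1/2}\le\delta$, this
leads to
\[
  \tau\,|(r,\bb\cdot\nabla\psi)|\le
  C\,|u|_2\,\bigl(\delta\,h\,|\psi|_1+\delta^2\|\psi\|_2+\delta\,\tn\psi\bigr)\,.
\]
Finally, $h\,|\psi|_1\le C\,(\|\psi\|_0+h^2|\psi|_2)$, which proves \eqref{P2}
with $m=2$.
\end{proof}

\section{A new scheme of optimal order}\label{s7}

The factor $L_2$ appears because all dyadic scales may contribute equally to
\eqref{prod} if $m=2$. To obtain $m=3$, we test the equation with piecewise
quadratic functions and minimize its residual in a discrete dual norm. Linear
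methods of this kind go back to \cite{CDW12,Bur13}; the functional below is
adapted to Assumption (P$_3$).

Let $X_h\subset H^1_0(\Omega)$ be the space of continuous piecewise quadratic
functions that vanish on $\partial\Omega$. Let $\beta_T$ be the product of the
barycentric coordinates of $T$, and put
\[
  Y_h=W_h\oplus\{v\,;\ v|_T\in\beta_T\,\mathbb P_1(T)\ \ \forall\,T\in\TT_h\}\,.
\]
For $y\in Y_h$ and $\bq\in W_h^d$, define
\begin{align*}
  \Phi(y,\bq)=\sup_{\psi\in X_h,\ \tn\psi\le1}|a(y,\psi)-(g,\psi)|^2
  &+\frac{h^2}{\eps+h}\,\|\bb\cdot\nabla y+c\,y-g\|_0^2\\
  &+(\eps+h)\,\bigl(\|\nabla y-\bq\|_0^2+h^2|\bq|_1^2\bigr)\,.
\end{align*}
The new scheme reads as follows.

\medskip
Minimize $\Phi$ over all $(y,\bq)\in Y_h\times W_h^d$ with $y(x_i)=u_b(x_i)$,
$i=M+1,\dots,N$, and set
\begin{equation}\label{scheme}
  u_h=\CC(i_hy)\,.
\end{equation}

\noindent
The functional $\Phi$ is quadratic. If the Riesz representative of the residual
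in $X_h$ is introduced as an additional unknown, its minimization becomes a
sparse symmetric linear system with $O(N)$ unknowns. No nonlinear equation has
to be solved.

\begin{theorem}\label{thm:main}
On any simplicial mesh, scheme \eqref{scheme} defines a unique function
$u_h\in W_h$. This function satisfies $u_h(x_i)=u_b(x_i)$, $i=M+1,\dots,N$, and
the DMPs. If the mesh is shape-regular and $u\in H^2(\Omega)$, then
\begin{equation}\label{main}
  \eps^{1/2}\,|u-u_h|_1+\|u-u_h\|_0\le C\,(\eps+h)^{1/2}\,h\,|u|_2\,.
\end{equation}
\end{theorem}

\begin{proof}
If $y$ vanishes on $\partial\Omega$ and the last term of $\Phi$ is zero, then
$\nabla y=\bq$ is constant, and so $y=0$ and $\bq=0$. Hence $\Phi$ is strictly
convex on the admissible set and has a unique minimizer $(y,\bq)$. The boundary
values and the DMPs follow from Theorem~\ref{thm:dmp}. By
Theorem~\ref{thm:err}, it remains to verify (P$_3$) for $z=i_hy$ with
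$K=C\,|u|_2$.

\emph{Step 1: a comparison pair.} The weighted product $(\beta_T\,\cdot,\cdot)_T$
is equivalent to the $L^2(T)$ product on $\mathbb P_1(T)$, uniformly in $T$.
Therefore, there is a unique $\bar y\in Y_h$ such that $i_h\bar y=i_hu$ and
$u-\bar y$ is orthogonal to $\mathbb P_1(T)$ on each cell, and it satisfies
\[
  \|u-\bar y\|_{0,T}+h_T\,|u-\bar y|_{1,T}\le C\,h_T^2\,|u|_{2,T}\,.
\]
Let $\psi\in X_h$, and let $\bb_T$ be the mean value of $\bb$ on $T$. Since
$\bb_T\cdot\nabla\psi\in\mathbb P_1(T)$, an inverse inequality gives
\[
  |(\bb\cdot\nabla(\bar y-u),\psi)|
  =\Bigl|\sum_T(\bar y-u,(\bb-\bb_T)\cdot\nabla\psi)_T\Bigr|
  \le C\,h^2\,|u|_2\,\|\psi\|_0\,.
\]
Thus $|a(\bar y-u,\psi)|\le C\,\delta\,|u|_2\,\tn\psi$. Furthermore,
\[
  \|\bb\cdot\nabla\bar y+c\,\bar y-g\|_0
  =\|\bb\cdot\nabla(\bar y-u)+c\,(\bar y-u)+\eps\Delta u\|_0
  \le C\,(\eps+h)\,|u|_2\,.
\]
With $\bar\bq=\pi_h\nabla u$, one obtains
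$\Phi(y,\bq)\le\Phi(\bar y,\bar\bq)\le C\,\delta^2|u|_2^2$. For $\xi=y-u$, this
means that
\begin{align}
  &|a(\xi,\psi)|\le C\,\delta\,|u|_2\,\tn\psi\qquad\forall\,\psi\in X_h\,,
   \label{r1}\\
  &\|\bb\cdot\nabla\xi+c\,\xi\|_0\le C\,(\eps+h)\,|u|_2\,,\qquad
   \|\nabla y-\bq\|_0+h\,|\bq|_1\le C\,h\,|u|_2\,.\label{r2}
\end{align}

\emph{Step 2: proof of \eqref{hess} and \eqref{P1}.} The function $y-z$ vanishes
on the boundary of each cell $T$. Hence $\nabla z|_T$ is the mean value of
$\nabla y$ on $T$, and
\[
  |y-z|_{1,T}\le\|\nabla y-\bq\|_{0,T}+C\,h_T\,|\bq|_{1,T}\,,\qquad
  \|y-z\|_{0,T}\le C\,h_T\,|y-z|_{1,T}\,.
\]
In view of \eqref{r2}, this proves \eqref{hess} and the second part of
\eqref{P1}.

Put $e=z-i_hu\in V_h\subset X_h$ and $\eta=\xi-e=(y-z)+(i_hu-u)$. Then
$\|\eta\|_0+h\,|\eta|_1\le C\,h^2|u|_2$, and \eqref{r2} gives
$\|\bb\cdot\nabla e\|_0\le C\,((\eps+h)\,|u|_2+\|e\|_0)$. Using \eqref{r1}, one
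obtains
\[
  a(e,e)=a(\xi,e)-\eps\,(\nabla\eta,\nabla e)+(\eta,\bb\cdot\nabla e)-(c\,\eta,e)
  \le C\,\bigl(\delta\,|u|_2\,\tn e+\delta^2|u|_2^2\bigr)\,.
\]
By \eqref{coer}, it follows that $\tn e\le C\,\delta\,|u|_2$. Therefore
$\tn\xi\le C\,\delta\,|u|_2$ and
$\|\bb\cdot\nabla\xi\|_0\le C\,(\eps+h)\,|u|_2$.

\emph{Step 3: proof of \eqref{P2}.} Let $\psi\in C_0^\infty(\Omega)$, and let
$\psi_h\in X_h$ be its Lagrange interpolant. Then
\begin{align*}
  |(\bb\cdot\nabla\xi,\psi)|
  &=\bigl|a(\xi,\psi_h)-\eps\,(\nabla\xi,\nabla\psi_h)-(c\,\xi,\psi_h)
    +(\bb\cdot\nabla\xi,\psi-\psi_h)\bigr|\\
  &\le C\,|u|_2\,\bigl(\delta\,\tn{\psi_h}+(\eps+h)\,h^3\,|\psi|_3\bigr)\,.
\end{align*}
Since $\tn{\psi-\psi_h}\le C\,\delta\,h\,|\psi|_3$ and $(\eps+h)h^3=\delta^2h$,
this is \eqref{P2} with $m=3$.
\end{proof}

\begin{remark}
For $u(x)=|x|^2$ on quasi-uniform meshes, every $v\in W_h$ satisfies
$|u-v|_1\ge h/C$. Hence, for $\eps\ge h$, estimate \eqref{main} has the order of
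the best approximation. The choice $\eps=h$ shows that no piecewise linear
method can improve the exponent $3/2$ uniformly in the range $\eps\le h$. For
$\eps\ll h$, estimate \eqref{main} has the order of the SUPG method, which
cannot be improved for that method on general meshes \cite{Zho97}. We do not
claim that it is a barrier for all methods in this regime.
\end{remark}

Finally, we address conservation. It can be largely restored by a monotonic
regression, as proposed in \cite{BKV12}. The ordering of the nodal values needed
for this technique is supplied by $u_h$. Let $z$ be the solution of
\eqref{supg}, let $u_h$ be given by \eqref{scheme}, and let $\mathcal K$ be the
convex polyhedron of all $v\in W_h$ such that
\begin{itemize}
\item $v_i=u_i$ for $i>M$;
\item $v_i\le v_j$ whenever $j\in S_i$ and $u_i\le u_j$;
\item for $i\le M$ with $c\not\equiv0$ in $\Delta_i$, one has $v_i\le0$ if
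$u_i\le0$, and $v_i\ge0$ if $u_i\ge0$.
\end{itemize}

\begin{corollary}\label{cor:flux}
The functional $v\mapsto a(v-z,v-z)$ has a unique minimizer $\bar u$ in
$\mathcal K$. It satisfies the DMPs and, under the assumptions of
Theorem~\ref{thm:main}, estimate \eqref{main}. Moreover, for $i=1,\dots,M$,
\begin{align*}
  \eps\,(\nabla\bar u,\nabla\varphi_i)+(c\,\bar u,\varphi_i)
  +(\bb\cdot\nabla z,\varphi_i)
  +\tau\,(\bb\cdot\nabla z+c\,z-g,\bb\cdot\nabla\varphi_i)+s_h(z,\varphi_i)\quad&\\
  {}+\sum_{j\in S_i}f_{ij}+r_i&=(g,\varphi_i)\,.
\end{align*}
The fluxes $f_{ij}=-f_{ji}$ vanish unless $\bar u_i=\bar u_j$, and $r_i$
vanishes unless $\bar u_i=0$ and $c\not\equiv0$ in $\Delta_i$.
\end{corollary}

\begin{proof}
The functional is strictly convex on $\mathcal K$, and $u_h\in\mathcal K$. Thus
$\bar u$ exists and is unique, and \eqref{coer} gives
$\tn{\bar u-z}\le C\,\tn{u_h-z}$. The error estimate now follows from
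Theorems~\ref{thm:supg} and \ref{thm:main}. The equations are the sum of
\eqref{supg} and the Karush--Kuhn--Tucker conditions, where $f_{ij}$ and $r_i$
are the multipliers of the order and sign constraints.

To prove the DMPs, fix $i$. Among the indices that can be reached from $i$ by a
path on which $u_h$ does not decrease, choose $j$ with the largest value $u_j$.
By this choice, $u_h$ is constant along the path from $j$ provided by
\eqref{path}. Joining the two paths gives a path from $i$ on which $u_h$ does
not decrease and whose last index $k$ satisfies $u_k\le\mu_k$. Both properties
are inherited by every $v\in\mathcal K$. Hence $\bar u$ satisfies \eqref{path},
and so does $-\bar u$ with $-g$ in place of $g$. These are the only properties
used to derive the DMPs in the proof of Theorem~\ref{thm:dmp}.
\end{proof}

\end{document}
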